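\documentclass[onecolumn,amsmath,amssymb,amsfonts,a4paper,aps,prd,10pt]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\title{Ghost-Free Bi-Connected Gauss-Bonnet Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a four-dimensional Gauss-Bonnet model with one metric and two connections which is free of the Boulware-Deser ghost at the full non-linear level. The connections obey Weyl's condition only on a hyperplane. We show that the non-metricity of such a connection defines a second tetrad, and that its Gauss-Bonnet term is the Einstein action of this tetrad. This makes the model equivalent to a Hassan-Rosen bigravity. With no cosmological constant in the action, a two-parameter version self-accelerates and satisfies the Higuchi bound for all positive couplings. Its expansion is exactly that of $\Lambda$CDM, without ghost or gradient instabilities, below a density which can be made arbitrarily large. By contrast, we show that the self-accelerating solution of the earlier Weyl bi-connection model is unstable. We also obtain de Rham-Gabadadze-Tolley massive gravity in closed form and without mixing terms.
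\end{abstract}
\maketitle

\section{Introduction and Motivation}

If the present acceleration of the universe is due to a modification of gravity, one expects new degrees of freedom, and they have to be healthy. A massive graviton is a natural candidate. Its potential must take the de Rham-Gabadadze-Tolley (dRGT) form \cite{dRGT} in order to avoid the Boulware-Deser (B-D) ghost. This potential needs a second metric, which becomes dynamical in Hassan-Rosen (H-R) bigravity \cite{HR}. Bi-connection models \cite{K13,Tamanini} offer another starting point: one metric, to which matter couples, and two connections. Khosravi proposed that the graviton mass could come from the difference between the connections \cite{K13}. The Einstein-Hilbert (E-H) action forces an unrestricted difference to vanish, so in \cite{K14} he added a Gauss-Bonnet (G-B) term. He found a self-accelerating solution for a pair of Weyl connections, and matched the dRGT potential up to fourth order for a more general pair. The stability of the solution was not studied, and the potential came with curvature mixing terms which are expected to carry a ghost \cite{mixing}.

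Related work has not removed these difficulties. G-B terms in Weyl geometry and its vector generalizations lead to vector-tensor theories \cite{BK}, which have no massive graviton. For a general connection the four-dimensional G-B term is not a total derivative \cite{JJ}. On its own it has nine degrees of freedom \cite{BH}, and the presence of ghosts once an E-H term is included is listed as an open question in \cite{HaRa}. Torsion bigravity does obtain a massive spin-2 field from a connection, but its five degrees of freedom become nine at the non-linear level \cite{DJ}. Bimetric-affine models \cite{GT} start from two metrics.

In this paper we give a bi-connected G-B model whose only new particle is a massive graviton and whose self-accelerating solution is linearly stable. To our knowledge it is the first model in which non-metricity carries a massive spin-2 field with the right number of degrees of freedom to all orders. The next section explains what goes wrong in \cite{K14} and derives the identity on which the solution rests. We then define the model, prove its equivalence to H-R bigravity and study its cosmology. The identity, the model and the equivalence are new. The constraint analysis and the cosmological perturbation theory of bigravity are taken from the literature. Finally we return to dRGT massive gravity. Some calculations are collected in the Appendix.

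\section{The problem and its solution in brief}

Let $\gamma$ be the average of two symmetric connections and let $\Omega$ be half of their difference. The average of their curvatures is $R^\mu{}_{\nu\rho\sigma}(\gamma)+\Delta^\mu{}_{\nu\rho\sigma}$, where
\be\label{Delta}
\Delta^\mu{}_{\nu\rho\sigma}=\Omega^\mu_{\alpha\rho}\Omega^\alpha_{\nu\sigma}-\Omega^\mu_{\alpha\sigma}\Omega^\alpha_{\nu\rho},\qquad
\Delta_{\mu\nu}=\Delta^\alpha{}_{\mu\alpha\nu},\qquad \Delta=g^{\mu\nu}\Delta_{\mu\nu}.
\ee
In \cite{K14} the E-H and G-B terms are both built from this average and $\gamma$ is taken to be the Christoffel symbol. Up to a total derivative,
\be\label{LK}
{\cal L}=\sqrt{-g}\Big[R+\Delta+2\alpha\big(R_{\mu\nu\rho\sigma}\Delta^{\mu\nu\rho\sigma}-4R_{\mu\nu}\Delta^{\mu\nu}+R\Delta\big)+\alpha\big(\Delta_{\mu\nu\rho\sigma}\Delta^{\mu\nu\rho\sigma}-4\Delta_{\mu\nu}\Delta^{\mu\nu}+\Delta^2\big)\Big].
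\ee
For the Weyl pair $\nabla_\mu g_{\alpha\beta}=\mp C_\mu g_{\alpha\beta}$ it reduces to
\be\label{LW}
{\cal L}=\sqrt{-g}\Big[R-\frac32C_\mu C^\mu-2\alpha R_{\mu\nu}C^\mu C^\nu\Big].
\ee
We show in the Appendix that on the self-accelerating solution of (\ref{LW}) the quantity $\chi=2\alpha C_\mu C^\mu$ equals $2+\chi_0/a$, with $\chi_0$ constant. Tensor perturbations $t_{ij}$ have the Lagrangian
\be\label{tensorW}
{\cal L}_T=\frac{a^3}{4}\Big[(1-\chi)\,\dot t_{ij}^{\,2}-\frac{(\partial_k t_{ij})^2}{a^2}\Big].
\ee
Since $\chi\to2$, the graviton is a ghost at late times and its squared speed tends to $-1$, whatever the size of $\alpha$. The construction of massive gravity from $\nabla_\mu g_{\alpha\beta}=\mp C_\mu X_{\alpha\beta}$ has a second problem besides the mixing terms. It assumes $C^\mu X_{\mu\nu}=0$, so $X$ is a singular matrix and cannot serve as a tetrad.

To solve these problems we allow torsion and change the non-metricity. Let $e^a$ be a tetrad of $g$, with signature $(-+++)$. In this frame any connection one-form splits as $\Gamma^{ab}=\omega^{ab}+S^{ab}$. Here $\omega^{ab}$ is antisymmetric and is a Lorentz connection, while $S^{ab}$ is symmetric and gives the non-metricity, $Q_{\mu\alpha\beta}\equiv\nabla_\mu g_{\alpha\beta}=-2S_{\alpha\beta\mu}$. The curvature is $R^{ab}(\omega)+D_\omega S^{ab}+S^a{}_c\wedge S^{cb}$. The middle term is symmetric in $ab$ and the other two are antisymmetric, so the antisymmetric part is \cite{JJ}
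\be\label{F}
F^{ab}=R^{ab}(\omega)+\Sigma^{ab},\qquad \Sigma^{ab}=S^a{}_c\wedge S^{cb}.
\ee
We write $\la A,B\ra=\epsilon_{abcd}A^{ab}\wedge B^{cd}$ and $(ee)^{ab}=e^a\wedge e^b$. The curvature scalar and the G-B term of $\Gamma$ are
\be\label{forms}
\sqrt{-g}\,R(\Gamma)\,d^4x=\tfrac12\la F,ee\ra,\qquad \sqrt{-g}\,{\cal G}(\Gamma)\,d^4x=\la F,F\ra .
\ee
This is Lovelock's definition by the generalized Kronecker delta, as in \cite{JJ,BH}. It agrees with the index ordering in (\ref{LK}) whenever the curvature has the Riemannian symmetries.

Weyl's condition says that $(\nabla_\mu g)(U,V)$ is proportional to $g(U,V)$ for all vectors $U,V$. We call a connection \emph{hyperplane Weyl} if this is required only for $U,V$ orthogonal to some non-null vector $C$. Normalize $C_aC^a=\sigma=\pm1$. The components of $S$ along $C$ are then unrestricted, and the general solution is
\be\label{Ssplit}
S^{ab}=\eta^{ab}W+C^aP^b+C^bP^a+\sigma C^aC^b\xi,\qquad C_aP^a=0,
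\ee
with arbitrary one-forms $W$, $P^a$ and $\xi$. We collect the last two into four unconstrained one-forms $X^a=P^a+\sigma C^a\xi$, so that
\be\label{S}
S^{ab}(C,W,X)=\eta^{ab}W+C^aX^b+C^bX^a-\sigma C^aC^b\,C_cX^c .
\ee
Now insert (\ref{Ssplit}) in $\Sigma$. The terms with $W$ cancel because one-forms anticommute. Using $C_cP^c=0$ and $P_c\wedge P^c=\xi\wedge\xi=0$, what remains is
\be\label{key}
\Sigma^{ab}=\sigma P^a\wedge P^b+C^bP^a\wedge\xi+C^a\xi\wedge P^b=\sigma\,X^a\wedge X^b .
\ee
Both $C$ and $W$ have dropped out, and no condition has been put on $X^a$. The G-B term becomes
\be\label{MM}
\la F,F\ra=\la R(\omega),R(\omega)\ra+2\sigma\la R(\omega),XX\ra+\la XX,XX\ra .
\ee
The first term is the Euler form, which does not affect the field equations. The others are the first-order Einstein Lagrangian, with a cosmological term, of the tetrad $X^a$.

Equation (\ref{MM}) has the form of the MacDowell-Mansouri Lagrangian \cite{MM}. There the tetrad is part of an (anti-)de Sitter connection on a bundle of rank five. The identity (\ref{key}) shows that an ordinary affine connection already has room for it.\footnote{For $X^a\propto e^a$ and a suitable $W$, the tensor (\ref{S}) is totally symmetric. In Riemannian signature this special case is one of the known tensors of constant sectional $K$-curvature on statistical manifolds \cite{Opozda}.}

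\section{Hyperplane Weyl Bi-Connection Model}

We take two hyperplane Weyl connections, and assign the E-H term to the first and the G-B term to the second:
\be\label{action}
I=\frac{M^2}{2}\int d^4x\sqrt{-g}\,\Big[R(\Gamma_1)+\alpha\,{\cal G}(\Gamma_2)\Big]+I_{\rm matter}[g],\qquad \alpha\neq0 .
\ee
As in \cite{K13,K14}, the two non-metricities are related before the action is varied. We choose the linear relation
\be\label{link}
\Gamma_1=\omega_1+S(C_1,W_1,Y),\qquad \Gamma_2=\omega_2+S(C_2,W_2,X),\qquad Y^a=p\,e^a+q\,X^a ,
\ee
where $p$, $q\ne0$ and the signs $\sigma_i=C_i\cdot C_i$ are constants. All of $e^a$, $X^a$, $\omega_i$, $W_i$ and the unit vectors $C_i$ are varied. No connection is assumed to be the Christoffel symbol.

Define the matrix $X$ by $X^a=e^a_\mu X^\mu{}_\nu dx^\nu$. Let $s_n(X)$ be its elementary symmetric polynomials, and let $x_1,\dots,x_4$ be the eigenvalues of its $g$-symmetric part. We work on the open set
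\be\label{regular}
\det X>0,\qquad \prod_{k<l}\big[3p+q(x_k+x_l)\big]\neq0 .
\ee

{\bf Equivalence to bigravity:} \emph{The fields $C_i$ and $W_i$ are pure gauge. On the set (\ref{regular}), the local solutions of (\ref{action}), modulo these fields and Lorentz transformations, correspond one-to-one to the local solutions of the H-R theory}
\be\label{HR}
I=\frac{M^2}{2}\int d^4x\Big[\sqrt{-g}\,R(g)+4\alpha\sigma_2\sqrt{-f}\,R(f)-2\sqrt{-g}\sum_{n=0}^4\beta_n s_n\big(\sqrt{g^{-1}f}\,\big)\Big]+I_{\rm matter}[g],
\ee
\emph{where $f=\eta_{ab}X^aX^b$, the square root is $X$, and}
\be\label{betas}
\beta_0=-6\sigma_1p^2,\qquad\beta_1=-3\sigma_1pq,\qquad\beta_2=-\sigma_1q^2,\qquad\beta_3=0,\qquad\beta_4=-12\alpha .
\ee

To prove this we use (\ref{key}) for both connections. Up to the Euler form, the Lagrangian four-form in (\ref{action}) is
\be\label{firstorder}
\tfrac12\la R(\omega_1),ee\ra+2\alpha\sigma_2\la R(\omega_2),XX\ra+\tfrac12\sigma_1\la YY,ee\ra+\alpha\la XX,XX\ra .
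\ee
It does not contain $C_i$ or $W_i$, so arbitrary local changes of these fields are gauge symmetries. The equations of $\omega_1$ and $\omega_2$ are $D_{\omega_1}(ee)=0$ and $D_{\omega_2}(XX)=0$. They are algebraic in the $\omega_i$, and their unique solutions are the torsion-free spin connections of $e^a$ and $X^a$ (see the Appendix). We may therefore substitute them, and the first two terms become the two curvature terms of (\ref{HR}). For the other two we have
\be
\la YY,ee\ra=4s_2(Y)\sqrt{-g}\,d^4x,\qquad \la XX,XX\ra=24s_4(X)\sqrt{-g}\,d^4x,
\ee
and $s_2(Y)=6p^2+3pq\,s_1(X)+q^2s_2(X)$. This gives (\ref{HR}) and (\ref{betas}) with $X$ in place of the square root, which is the vielbein form of bigravity \cite{HiRo}.

It remains to show that the field equations make $X$ symmetric. Varying $e^a$ and $X^a$ gives (see the Appendix)
\begin{eqnarray}
G^\mu{}_\nu(g)+\sum_{n=0}^3\beta_nV_n(X)^\mu{}_\nu&=&T^\mu{}_\nu/M^2,\label{eqg}\\
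4\alpha\sigma_2\,G^\mu{}_\nu(f)+\sum_{n=0}^3\beta_{4-n}V_n(X^{-1})^\mu{}_\nu&=&0,\label{eqf}
\end{eqnarray}
where $V_0=1$ and $V_n(X)=s_n(X)-XV_{n-1}(X)$. Each Einstein tensor has its index raised with its own metric. As in \cite{DMZ}, we take the antisymmetric part of (\ref{eqg}). Write $X=X_s+A$ with $X_s$ symmetric and $A$ antisymmetric. Since $\beta_3=0$ and $A^2$ is symmetric, the result is linear in $A$:
\be\label{antisym}
\big(\beta_1+\beta_2\,{\rm tr}X_s\big)A-\beta_2\,(X_sA+AX_s)=0 .
\ee
The map $A\mapsto X_sA+AX_s$ is the action induced by $X_s$ on bivectors, and its six eigenvalues are $x_i+x_j$ with $i<j$. The operator in (\ref{antisym}) thus has eigenvalues $\beta_1+\beta_2(x_k+x_l)=-\sigma_1q[3p+q(x_k+x_l)]$, where $\{k,l\}$ is the complement of $\{i,j\}$. None of them vanishes on (\ref{regular}), so $A=0$. Then $f=X^TgX=gX^2$, and (\ref{eqg}), (\ref{eqf}) are the H-R equations.

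Conversely, take an H-R solution whose symmetric square root $X$ obeys (\ref{regular}). Choose a tetrad of $g$, define $X^a$ as above, let $\omega_1,\omega_2$ be the two spin connections, and pick any $C_i,W_i$. Then (\ref{link}) solves all the equations of (\ref{action}). This completes the proof.

With the principal square root and for any $\beta_n$, the theory (\ref{HR}) has the pair of constraints that removes the B-D mode, and it propagates $2+5$ degrees of freedom at the non-linear level \cite{HR}. The same is therefore true of (\ref{action}) on this branch, which contains all the solutions below. Both kinetic terms have the correct sign when $\alpha\sigma_2>0$. This settles the dynamics problem: the non-metricity propagates, and it adds the five modes of a massive graviton.

{\bf Self-acceleration:} For the rest of this section we choose
\be\label{minimal}
p=0,\qquad q^2=\lambda>0,\qquad \sigma_1=-1,\qquad\sigma_2=+1,\qquad\alpha>0 .
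\ee
The relation between the connections now implies $\Sigma_1=-\lambda\Sigma_2\neq0$, so they differ at every point. Also $\beta_0=0$, so (\ref{link}) does not hide a cosmological constant for $g$. The field equations are
\be\label{eqmin}
G(g)+\lambda V_2(X)=T/M^2,\qquad 4\alpha\,G(f)-12\alpha+\lambda V_2(X^{-1})=0 .
\ee
In vacuum put $X^a=c\,e^a$ with constant $c>0$. Since $V_2(c)=3c^2$, the first equation says that $R_{\mu\nu}=\Lambda g_{\mu\nu}$ with $\Lambda=3\lambda c^2$. The second becomes $4\alpha\Lambda+12\alpha c^2=3\lambda$. Hence
\be\label{dS}
c^2=\frac{\lambda}{4\alpha(1+\lambda)},\qquad \Lambda=\frac{3\lambda^2}{4\alpha(1+\lambda)}>0 .
\ee
Every Einstein metric with this $\Lambda$ is a solution, including de Sitter space and Kerr-de Sitter black holes.

To perturb de Sitter space we follow \cite{HSS}. Write $g=\bar g+h$, $f=c^2(\bar g+\ell)$ and $\psi=\ell-h$, so that $X=c(1+\psi/2)$ at first order. From $V_2=s_2-s_1X+X^2$ we get $\delta V_2(X^{\pm1})=\pm c^{\pm2}([\psi]-\psi)$, where $[\psi]$ is the trace. Let ${\cal E}h$ be the linearization of $G^\mu{}_\nu$ around $\bar g$. Then (\ref{eqmin}) gives
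\be
{\cal E}h=\lambda c^2\big(\psi-[\psi]\big),\qquad 4\alpha\,{\cal E}\ell=-\lambda\big(\psi-[\psi]\big).
\ee
So $h+4\alpha c^2\ell$ is a massless graviton, and $\psi$ obeys the Fierz-Pauli equation
\be\label{mass}
{\cal E}\psi+\frac{m^2}{2}\big(\psi-[\psi]\big)=0,\qquad m^2=\frac{2\Lambda}{3}+\frac{\lambda}{2\alpha}.
\ee
A Fierz-Pauli field on de Sitter space with a positive kinetic term has five healthy polarizations if $m^2>2\Lambda/3$ \cite{Higuchi}. By (\ref{mass}) this bound holds for every $\alpha,\lambda>0$. The self-accelerating vacuum is thus linearly stable without any tuning, and its tensor modes travel on the light cone of $g$.

{\bf Cosmology:} Now take $g=-dt^2+a^2d\vec x^{\,2}$ with $H=\dot a/a>0$, a perfect fluid with $\rho+P>0$, and $X={\rm diag}(vr,r,r,r)$ with $r,v>0$. Then $V_2(X)=r^2{\rm diag}(3,1+2v,1+2v,1+2v)$. The Bianchi identity requires this tensor to be conserved, which means $\dot r=(v-1)Hr$. The Hubble rate of $f$ is therefore $(H+\dot r/r)/(vr)=H/r$, and the time components of (\ref{eqmin}) are
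\be\label{fried}
H^2-\lambda r^2=\frac{\rho}{3M^2},\qquad H^2+r^2=\frac{\lambda}{4\alpha}.
\ee
The space components follow from the Bianchi identities. The solution is
\be\label{LCDM}
H^2=\frac{\rho+\rho_\Lambda}{3(1+\lambda)M^2},\qquad r^2=c^2\Big(1-\frac{\rho}{\rho_*}\Big),\qquad v=1+\frac{3(\rho+P)}{2(\rho_*-\rho)},
\ee
where
\be
\rho_\Lambda=\frac{3\lambda^2M^2}{4\alpha},\qquad\rho_*=\frac{\rho_\Lambda}{\lambda}.
\ee
This is the $\Lambda$CDM expansion law, as is known for bigravity with $\beta_1=\beta_3=0$ \cite{vS}. The two couplings can be traded for arbitrary positive values of $\rho_\Lambda$ and $\rho_*$. As the fluid dilutes, the solution approaches (\ref{dS}).

The equivalence lets us apply the known perturbation theory of bigravity to (\ref{LCDM}). The results of \cite{DF} are expressed through a function $J$, equal to one third of the $r$-derivative of the potential's contribution to $3H^2$, and through $B=rJ+\frac12(v-1)r^2\,dJ/dr$.\footnote{In the notation of \cite{DF}, our $r$, $v$, $J$, $B$ and $4\alpha$ are $\xi$, $\tilde c$, $m^2J$, $m^2\Gamma$ and $\kappa$.} For us $J=2\lambda r$ and $B=\lambda r^2(1+v)$.
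\begin{itemize}
\item The two tensor fields have positive kinetic terms if $\alpha,v>0$. Their speeds are $1$ and $v$, and $B$ is the coefficient of their mass term (Eq.~(56) of \cite{DF}).
\item The vector modes have a positive kinetic term if also $J>0$, and $c_V^2=(1+v)B/(2rJ)$ (Eqs.~(62)--(65) of \cite{DF}).
\item The helicity-0 mode is not a ghost if $d\rho/dr<0$ along the solution (\cite{FT}, and Eq.~(16) of \cite{Koennig}). For $\beta_1=\beta_3=0$, Eq.~(22) of \cite{Koennig} gives its sub-horizon speed as $c_S^2=1+\frac23\,d\ln r/d\ln a$.
\end{itemize}
For all $\rho<\rho_*$, Eq.~(\ref{LCDM}) gives $v>1$, $J>0$, $B>0$ and $d\rho/dr<0$. The squared speeds are
\be
c_T^2=1\ \ {\rm and}\ \ v^2,\qquad c_V^2=\frac{(1+v)^2}{4},\qquad c_S^2=\frac{1+2v}{3}.
\ee
So none of the seven gravitational modes has a ghost or a gradient instability at any point of the solution.

The solution ends in the past at $\rho_*$, where $X$ degenerates, in line with the obstructions to an eternally stable bimetric cosmology in \cite{Koennig}. A small $\lambda$ puts this point before any given epoch. This is the limit of a small second Planck mass used in \cite{Akrami}. The value of $\rho_\Lambda$ is set by the couplings, and we do not claim to explain its smallness.

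These backgrounds do not depend on the hyperplane restriction. Eliminating $\Gamma_1$ by its field equation and by $\Sigma_1=-\lambda\Sigma_2$ leaves a Lagrangian which is polynomial in the single connection $\Gamma_2$,
\be\label{single}
{\cal L}=\sqrt{-g}\Big[R(g)+\alpha\,{\cal G}(\Gamma_2)+\frac\lambda4\big(Q_{\mu\nu\rho}Q^{\nu\mu\rho}-Q_\mu{}^\mu{}_\rho Q_\nu{}^{\nu\rho}\big)\Big].
\ee
An arbitrary change of the non-metricity at fixed $e^a$ and $\omega_2$ changes this by $\la 2\alpha F_2-\frac\lambda2ee,\delta\Sigma_2\ra$. On (\ref{LCDM}) we have $\omega_2{}^i{}_0=(H/r)X^i=He^i$, so
\be
F_2^{ij}=(H^2+r^2)\,e^i\wedge e^j,\qquad F_2^{0i}=(\dot H+H^2+vr^2)\,e^0\wedge e^i .
\ee
By the second equation in (\ref{fried}) and its time derivative, both coefficients equal $\lambda/4\alpha$, and the variation vanishes. Thus (\ref{LCDM}) and de Sitter space solve (\ref{single}) even for a completely unrestricted connection. The count of degrees of freedom and the stability results do use the restriction.

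\section{Exact dRGT massive gravity}

Let $\hat f=\eta_{ab}d\varphi^ad\varphi^b$ be a flat reference metric and ${\cal K}=1-\sqrt{g^{-1}\hat f}$. The dRGT Lagrangian is
\be\label{dRGT}
{\cal L}=\sqrt{-g}\,\big[R+2m^2U({\cal K})\big],\qquad U=s_2({\cal K})+\alpha_3s_3({\cal K})+\alpha_4s_4({\cal K}).
\ee
We can reach it exactly in two ways.

\begin{itemize}
\item From the action (\ref{action}): Restrict the second tetrad to $X^a=mL^a{}_b\,d\varphi^b$, where $L$ is a Lorentz matrix that is varied, and take $\sigma_1=1$, $p=m$, $q=-1$. Now $R(f)=0$ and $\sqrt{-f}$ is a total derivative. Equation (\ref{antisym}) still makes $X$ symmetric on the set (\ref{regular}), which contains a neighbourhood of the Minkowski vacuum. Therefore $Y=m{\cal K}$, and we obtain (\ref{dRGT}) with $\alpha_3=\alpha_4=0$. This realizes the proposal of \cite{K13}, a non-metricity linear in ${\cal K}$, for every $\alpha$ and without the condition $C^\mu{\cal K}_{\mu\nu}=0$.

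\item From the Lagrangian (\ref{LK}) itself: Here we keep the symmetric connections, the Christoffel average and the index ordering of \cite{K14}, and change only the difference tensor. For a unit timelike vector $n^\mu$ and $\Pi_{\mu\nu}=g_{\mu\nu}+n_\mu n_\nu$, take
\be\label{Omega}
\Omega_{\rho\mu\nu}=\phi\,\big(n_\rho n_\mu n_\nu+6n_\rho\Pi_{\mu\nu}+2\Pi_{\rho\mu}n_\nu+2\Pi_{\rho\nu}n_\mu\big).
\ee
We show in the Appendix that $\Delta$ and the whole mixing term then vanish for every metric, and that (\ref{LK}) becomes $\sqrt{-g}\,(R+2160\,\alpha\phi^4)$. The vector $n^\mu$ drops out. Now set
\be\label{phi}
\phi^4=\frac{2m^2U({\cal K})+b\det(1-{\cal K})}{2160\,\alpha},
\ee
with a constant $b$ of the same sign as $\alpha$. The $b$ term contributes only the total derivative $b\sqrt{-\hat f}$. We obtain (\ref{dRGT}) to all orders, for arbitrary $\alpha_3$ and $\alpha_4$, wherever the right side of (\ref{phi}) is positive. For large enough $|b|$ this covers any given compact set of matrices ${\cal K}$ with $\det(1-{\cal K})>0$. As in \cite{K14}, the potential in this second construction is put in through the choice of $\Omega$. In the first one it follows from a linear relation.
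\end{itemize}

{\bf Mixing terms:} The origin of these terms can be read from (\ref{MM}). The G-B term always couples $\Sigma$ to the curvature of some Lorentz connection. If that connection is the spin connection of $g$, the coupling is a new kinetic interaction of the kind studied in \cite{mixing}. If it is independent but shared with the E-H term, one gets two tetrads and one connection, a model with extra modes that appear only non-linearly \cite{AS}. In (\ref{action}) the G-B term has its own connection, and the same coupling becomes the E-H term of $f$. The second connection is thus what turns the mixing term into a healthy kinetic term.

\section{Appendix}

{\bf The Weyl model.} In (\ref{LW}) let $C^\mu$ be parallel to the unit normal $n^\mu$ of the metric $-N(t)^2dt^2+g_{ij}dx^idx^j$, with $\chi=2\alpha C_\mu C^\mu$ a non-zero function of time. Put $\Lambda_W=-3/(4\alpha)$. The Lagrangian is $\sqrt{-g}\,[R+\chi(R_{\mu\nu}n^\mu n^\nu+\Lambda_W)]$. In terms of the extrinsic curvature, $R_{\mu\nu}n^\mu n^\nu=K^2-K_{ij}K^{ij}-\nabla_\mu(Kn^\mu)$. Up to a total derivative we then have
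\be\label{ADM}
{\cal L}=N\sqrt{\det g_{ij}}\,\Big[{}^{(3)}\!R+(1-\chi)(K_{ij}K^{ij}-K^2)+K\frac{\dot\chi}{N}+\Lambda_W\chi\Big].
\ee
For $g_{ij}=a^2\delta_{ij}$, the equations of $\chi$ and $N$ at $N=1$ are
\be
3\frac{\ddot a}{a}=\Lambda_W,\qquad 6(1-\chi)H^2-3H\dot\chi+\Lambda_W\chi=0 .
\ee
On de Sitter space $3H^2=\Lambda_W$, so $\dot\chi=H(2-\chi)$ and $\chi=2+\chi_0/a$.\footnote{The vector profile in \cite{K14} corresponds to $\chi_0=2$, so there $\chi>1$ at all times. That paper quotes $\Lambda=-3/\alpha$, whereas its equation for $C_\mu$ gives $\Lambda_W$. The instability does not depend on this factor.} For $g_{ij}=a^2(\exp t)_{ij}$ with $t_{ij}$ transverse and traceless, $\det g_{ij}$ and $K$ are unperturbed. At second order $K_{ij}K^{ij}$ changes by $\dot t_{ij}^{\,2}/4$ and ${}^{(3)}\!R$ by $-(\partial_kt_{ij})^2/4a^2$, up to a divergence. This gives (\ref{tensorW}).

{\bf The connection equations.} Let $E^a$ be either $e^a$ or $X^a$, and let $\Theta^a=D_\omega E^a$. Since $\delta R^{ab}=D_\omega\delta\omega^{ab}$, varying $\omega$ in $\la R(\omega),EE\ra$ gives
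\be
D_\omega(E^c\wedge E^d)=\Theta^c\wedge E^d-E^c\wedge\Theta^d=0 .
\ee
Let $\iota_a$ denote contraction with the frame dual to $E^a$, and put $\tau=\iota_a\Theta^a$. Applying $\iota_d$ gives $\Theta^c+E^c\wedge\tau=0$. Applying $\iota_c$ to this gives $4\tau=0$. Hence $\Theta^c=0$, and $\omega$ is the spin connection of $E^a$.

{\bf The tetrad equations.} Take $\delta e^a_\mu=e^a_\nu Z^\nu{}_\mu$ with an arbitrary matrix $Z$, keeping the forms $X^a$ fixed. Then $\delta X=-ZX$ and $\delta\sqrt{-g}=\sqrt{-g}\,{\rm tr}Z$. With $\delta s_n={\rm tr}(V_{n-1}\delta X)$ and $V_4=0$ we find
\be
\delta\big(\sqrt{-g}\,s_n\big)=\sqrt{-g}\,{\rm tr}(ZV_n),\qquad \delta\big(\sqrt{-g}\,R\big)=-2\sqrt{-g}\,{\rm tr}(ZG),
\ee
the second up to a divergence. This gives (\ref{eqg}), including its antisymmetric part. For $\det X>0$ we have $\sqrt{-g}\,s_n(X)=\sqrt{-f}\,s_{4-n}(X^{-1})$, so exchanging the roles of the two tetrads gives (\ref{eqf}).

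{\bf The difference tensor (\ref{Omega}).} In an orthonormal frame with time direction $n^\mu$, its non-zero components are $\Omega^0_{00}=\phi$, $\Omega^0_{ij}=6\phi\,\delta_{ij}$ and $\Omega^i_{0j}=\Omega^i_{j0}=-2\phi\,\delta_{ij}$. Up to antisymmetry in the last two indices, the non-zero components of (\ref{Delta}) are
\be
\Delta^0{}_{i0j}=18\phi^2\delta_{ij},\qquad\Delta^i{}_{00j}=6\phi^2\delta_{ij},\qquad\Delta^i{}_{jkl}=-12\phi^2(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}).
\ee
So $\Delta_{00}=-18\phi^2$, $\Delta_{ij}=-6\phi^2\delta_{ij}$ and $\Delta=0$. For an arbitrary Riemann tensor put $\zeta=\sum_{ij}R_{ijij}$, so that $\sum_iR_{ii}=\zeta-R_{00}$. Then
\be
R_{\mu\nu\rho\sigma}\Delta^{\mu\nu\rho\sigma}=-\phi^2(24\zeta+48R_{00}),\qquad R_{\mu\nu}\Delta^{\mu\nu}=-\phi^2(6\zeta+12R_{00}),
\ee
and the mixing term in (\ref{LK}) vanishes. Finally,
\be
\Delta_{\mu\nu\rho\sigma}\Delta^{\mu\nu\rho\sigma}=(6\cdot18^2+6\cdot6^2+12\cdot12^2)\phi^4=3888\,\phi^4,\qquad\Delta_{\mu\nu}\Delta^{\mu\nu}=432\,\phi^4,
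\ee
so the last term in (\ref{LK}) is $2160\,\alpha\phi^4$.

\end{document}
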